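\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\GL}{GL}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\mm{\mathfrak{m}}
\newcommand{\Qbar}{\overline{\QQ}}

\title[Belyi's theorem via Nakano vanishing]{Belyi's theorem for complete
intersections via Nakano vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Javanpeykar's theorem that a smooth complete
intersection of general type can be defined over $\Qbar$ if and only if it has
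a Lefschetz function with at most three critical values. The proof lifts the
derivations of $\CC$ to the variety, using a Koszul complex and the
Akizuki--Nakano vanishing theorem. It applies to every smooth projective variety
with nef canonical bundle.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the analogue of Belyi's
theorem for complete intersections of general type.

Belyi's theorem \cite{Belyi,Kock} says that the smooth projective complex curves
with a model over $\Qbar$ are the covers of the projective line branched over at
most three points. In higher dimension, following Gonz\'alez-Diez \cite{Gon},
one replaces covers by \emph{Lefschetz functions}. These are the composites of a
Lefschetz pencil $X\dashrightarrow\PP^1$ with a non-constant morphism
$\PP^1\to\PP^1$ (Definition \ref{defn:function}). The following result is due to
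Javanpeykar \cite[Theorem 1.1]{Jav}, who refers to critical values as critical
points.

\begin{thm}\label{thm:intro}
For a smooth complete intersection $X$ of general type over $\CC$, the two
conditions below are equivalent:
\begin{enumerate}
\item $X$ can be defined over $\Qbar$;
\item some Lefschetz function $X\dashrightarrow\PP^1$ has at most three critical
values.
\end{enumerate}
\end{thm}

The case of surfaces goes back to \cite{Gon}. The proof in \cite{Jav} shows that
$X$ has finitely many conjugates under $\mathrm{Aut}(\CC)$. It combines the
boundedness theorem of Kov\'acs--Lieblich \cite{KL}, a rigidity theorem obtained
from Higgs bundles and the infinitesimal Torelli theorem, and finiteness results
resting on the theorems of Matsusaka, Mori and Kobayashi--Ochiai. Ovcharenko
\cite{Ov} carried this method over to complete intersections in generalised
Grassmannians and to certain weighted complete intersections.

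The proof given here uses none of these ingredients. Let $f:Y\to\PP^1$ be the
fibration attached to a Lefschetz pencil on $X$, and let $T_f$ be the sheaf of
vector fields tangent to its fibres. There are three steps. First, the Koszul
complex of $df$ and Akizuki--Nakano vanishing give $H^1(Y,T_f)=0$ (Theorem
\ref{thm:vanishing}). Second, if the critical values of $f$ are algebraic, then
every derivation of $\CC$ lifts to $Y$, because the obstruction lies in this
group (Lemma \ref{lem:lift}). Third, these lifts force suitably normalised
equations of $X$ to have algebraic coefficients (Lemma \ref{lem:descent}). The
argument needs only that $\omega_X$ is nef, so it proves a more general statement
(Theorem \ref{thm:main}). In dimension at least three it is not enough to assume
that $X$ is of general type (Remark \ref{rem:sharp}).

Several of the ideas have a history. On a surface, the first step amounts to the
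vanishing of $H^1(Y,\omega_{Y/\PP^1}^{-1})$, which is how Arakelov \cite{Ar}
proved rigidity for families of curves. See \cite{Pat} for another extension of
his argument to higher dimension. Koszul complexes are combined with vanishing
statements in work on the local Torelli problem, for instance in \cite{LWP}. That
fields of definition are detected by lifting derivations is a theorem of Buium
\cite{Buium}, reproved by Gillet \cite{Gillet}. Peters \cite{Peters} explains the
related principle that rigid objects are defined over $\Qbar$, and applies it to
Belyi curves. We prove the form of Buium's theorem that we need.

\subsection*{Conventions}
Varieties are integral, of positive dimension, and over $\CC$ unless stated
otherwise. Points are closed points, and $\Qbar$ is the field of algebraic
numbers in $\CC$. A variety \emph{can be defined over $\Qbar$} if it is
isomorphic to the base change of a variety over $\Qbar$. The sheaves $T_Y$,
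$\Omega^p_Y$ and $\omega_Y$ are taken relative to $\CC$.

A \emph{derivation} of a ring is an additive self-map satisfying the Leibniz
rule. It is not required to be $\CC$-linear.

\section{A vanishing result}

In this section we record two elementary properties of Lefschetz pencils and
deduce the vanishing of $H^1(Y,T_f)$ from them.

\subsection{Lefschetz pencils}\label{sec:pencils}
Let $X$ be a smooth projective variety of dimension $n$, and let $L$ be a very
ample line bundle on $X$. A pencil in $|L|$ is a \emph{Lefschetz pencil} if its
base scheme is smooth of codimension two (empty if $n=1$), its general member is
smooth, and each singular member has a single singular point, which is an
ordinary double point. Such pencils exist over any algebraically closed field of
characteristic zero \cite[Expos\'e XVII, Th\'eor\`eme 2.5]{SGA7}.

Fix a Lefschetz pencil, parametrised by $\PP^1$. Its total space
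$Y\subset X\times\PP^1$ is a smooth divisor in $|L\boxtimes\OO(1)|$. The
projection $\pi:Y\to X$ is the blow-up of the base scheme, and the fibres of the
projection $f:Y\to\PP^1$ are the members of the pencil. The \emph{critical
values} of the pencil are those of $f$; they form a finite set $\Crit(f)$. We
write $t$ for $f$ regarded as a rational function on $Y$, and $F=f^*(\infty)$ for
its divisor of poles. This notation is used throughout.

By adjunction, for every integer $m$,
\begin{equation}\label{eq:adjunction}
\omega_Y(mF)\cong\bigl((\omega_X\otimes L)\boxtimes\OO(m-1)\bigr)\big|_Y .
\end{equation}

Let $y\in Y$. Choose $u\in\{t,1/t\}$ regular at $y$ and local parameters
$z_1,\dots,z_n$ at $y$. An ordinary double point has non-degenerate Hessian, so
the Jacobian ideal of $u$ at $y$ is
\begin{equation}\label{eq:jacobian}
J_y:=\Bigl(\frac{\partial u}{\partial z_1},\dots,
\frac{\partial u}{\partial z_n}\Bigr)=
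\begin{cases}
\mm_y & \text{if $y$ is a critical point of $f$,}\\
\OO_{Y,y} & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{Infinitesimal rigidity}
Put $T_f=\ker(df:T_Y\to f^*T_{\PP^1})$. Its local sections are the $\CC$-linear
derivations of $\OO_Y$ which kill $t$.

We use the Akizuki--Nakano vanishing theorem \cite{AN} in the following form: if
$A$ is an ample line bundle on a smooth projective variety $Y$, then
$H^q(Y,\Omega^p_Y\otimes A^{-1})=0$ for $p+q<\dim Y$.

\begin{thm}\label{thm:vanishing}
If $\omega_X\otimes L$ is ample, then $H^1(Y,T_f)=0$.
\end{thm}

\begin{proof}
If $n=1$, then $T_f=0$. Assume that $n\geq2$. Since
$f^*T_{\PP^1}\cong\OO_Y(2F)$, we may view $df$ as a section of the rank $n$
bundle $\Omega^1_Y(2F)$. By \eqref{eq:jacobian}, at each point its $n$ components
either generate the unit ideal or form a regular sequence. Its Koszul complex is
therefore exact in positive degrees. After twisting by $\OO_Y(2F)$, it gives an
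exact sequence
\[
0\to C_{n-1}\to\dots\to C_2\to C_1\to T_f\to0,
\]
where the maps are contraction with $df$ and
\[
C_i=\bigl(\textstyle\bigwedge^{i+1}T_Y\bigr)(-2iF)
\cong\Omega_Y^{n-1-i}\otimes\bigl(\omega_Y(2iF)\bigr)^{-1}.
\]
For $1\le i\le n-1$ the line bundle $\omega_Y(2iF)$ is ample by
\eqref{eq:adjunction}. Hence $H^i(Y,C_i)=0$ by Akizuki--Nakano vanishing.

Let $Z_i$ be the image of $C_i$ in the next term, so that $Z_1=T_f$, and put
$Z_n=0$. The exact sequences $0\to Z_{i+1}\to C_i\to Z_i\to0$ now give injections
\[
H^1(Y,T_f)\hookrightarrow H^2(Y,Z_2)\hookrightarrow\dots\hookrightarrow
H^n(Y,Z_n)=0. \qedhere
\]
\end{proof}

\section{Derivations and varieties over $\Qbar$}

A complex number is algebraic if and only if every derivation of $\CC$ kills it.
For an algebraic number, differentiate its minimal equation. A transcendental
number $a$ belongs to a transcendence basis of $\CC$ over $\QQ$, and
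$\partial/\partial a$ extends to $\CC$ because derivations extend along separable
algebraic extensions.

We begin with an analogue of this criterion for projective varieties, which is a
form of Buium's theorem \cite{Buium}.

\begin{lem}\label{lem:descent}
Let $A$ be an ample line bundle on a projective variety $X$, and let
$R=\bigoplus_{m\geq0}H^0(X,A^{\otimes m})$. If every derivation of $\CC$ extends
to a degree-preserving derivation of $R$, then $X$ can be defined over $\Qbar$.
\end{lem}

\begin{proof}
Replacing $A$ by a power, we may assume that $A$ is very ample. Each basis
$e=(e_0,\dots,e_N)$ of $R_1$ embeds $X$ in $\PP^N$. Fix $d$ so large that, for
one and hence every $e$, the image is cut out as a scheme by
\[
I_e=\{Q\in\CC[x_0,\dots,x_N]_d \;:\; Q(e)=0 \text{ in } R\}.
\]
Let $M$ be the set of tuples $P=(P_1,\dots,P_r)$ which form a basis of $I_e$ for
some $e$. It suffices to find a $P\in M$ with algebraic coefficients. The set $M$
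is a single orbit of $\GL_r(\CC)\times\GL_{N+1}(\CC)$, acting by change of the
two bases. It is therefore a locally closed complex submanifold of the vector
space of $r$-tuples of forms of degree $d$.

For a derivation $\delta$ of $\CC$, let $P^\delta$ be obtained by applying
$\delta$ to the coefficients of $P$. We claim that $P^\delta\in T_PM$ for every
$P\in M$. Let $P$ be a basis of $I_e$, extend $\delta$ to a degree-preserving
derivation $D$ of $R$, and write $D(e_i)=\sum_j a_{ij}e_j$. Applying $D$ to the
relation $P_k(e)=0$ shows that
$P_k^\delta+\sum_{i,j}a_{ij}x_j\,\partial P_k/\partial x_i$ lies in $I_e$. Thus,
for some $r\times r$ matrix $b$ and with $a=(a_{ij})$,
\[
P^\delta=bP-\sum_{i,j}a_{ij}x_j\frac{\partial P}{\partial x_i}
=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
(1+\varepsilon b)\,P\bigl((1-\varepsilon a)x\bigr).
\]
The right-hand side is the velocity of a curve in $M$ through $P$, which proves
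the claim.

Let $q=\dim M$. Among the coefficients of $P$, viewed as linear coordinates on
the ambient space, choose $c_1,\dots,c_q$ which form a holomorphic chart on a
non-empty open subset of $M$. As $\Qbar$ is dense in $\CC$, this chart contains a
point $P$ at which all the $c_i$ are algebraic. For every $\delta$, the tangent
vector $P^\delta\in T_PM$ has coordinates $c_i(P^\delta)=\delta(c_i(P))=0$.
Therefore $P^\delta=0$ for every $\delta$, and all coefficients of $P$ are
algebraic.
\end{proof}

We return to the notation of Section \ref{sec:pencils}. The next lemma is where
the hypothesis on the critical values is used.

\begin{lem}\label{lem:lift}
Suppose that $\omega_X\otimes L$ is ample and that
$\Crit(f)\subset\PP^1(\Qbar)$. Then every derivation $\delta$ of $\CC$ extends to
a derivation $D$ of $\OO_Y$ with $D(t)=0$.
\end{lem}

\begin{proof}
We first construct $D$ near a point $y\in Y$. Let $u$ and $z_1,\dots,z_n$ be as
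in \eqref{eq:jacobian}. Choose an affine neighbourhood $U$ of $y$ on which $u$ is
regular and the $z_i$ define an \'etale map to $\mathbb A^n$. Let $\delta$ act on
the coefficients of $\CC[z_1,\dots,z_n]$. Derivations extend along \'etale maps,
so we obtain a derivation $D_0$ of $\OO_U$ extending $\delta$.

We claim that $D_0(u)\in J_y$. By \eqref{eq:jacobian}, we may assume that $y$ is
a critical point. Then $u(y)$ is algebraic and $u-u(y)\in\mm_y^2$. By the Leibniz
rule,
\[
D_0(u)=D_0\bigl(u-u(y)\bigr)\in D_0(\mm_y^2)\subset\mm_y=J_y.
\]
Consequently, after shrinking $U$, there is a vector field $v$ on $U$ with
$v(u)=D_0(u)$. The derivation $D_0-v$ extends $\delta$ and kills $u$, hence also
$t$.

We thus have an open cover $(U_\alpha)$ of $Y$ and derivations $D_\alpha$ of
$\OO_{U_\alpha}$ which extend $\delta$ and kill $t$. The differences
$D_\alpha-D_\beta$ are $\CC$-linear and kill $t$, so they form a \v Cech cocycle
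with values in $T_f$. By Theorem \ref{thm:vanishing}, there are
$v_\alpha\in T_f(U_\alpha)$ with $D_\alpha-D_\beta=v_\alpha-v_\beta$. The
derivations $D_\alpha-v_\alpha$ glue to the required $D$.
\end{proof}

\begin{cor}\label{cor:pencil}
Let $X$ be a smooth projective variety, and let $L$ be a very ample line bundle
such that $\omega_X\otimes L$ is ample. If some Lefschetz pencil in $|L|$ has all
its critical values in $\PP^1(\Qbar)$, then $X$ can be defined over $\Qbar$.
\end{cor}

\begin{proof}
Put $A=\omega_X\otimes L$. By \eqref{eq:adjunction} we have
$\omega_Y(F)\cong\pi^*A$. Since $\pi_*\OO_Y=\OO_X$, the section ring of $A$ is
\[
R=\bigoplus_{m\geq0}H^0\bigl(Y,\omega_Y^{\otimes m}(mF)\bigr).
\]
Let $\delta$ be a derivation of $\CC$, and let $D$ be as in Lemma
\ref{lem:lift}. Then $D$ acts on $\Omega^1_Y$ by the Lie derivative
\[
D(a\,db)=D(a)\,db+a\,d(D(b)).
\]
This respects additivity and the Leibniz rule for $d$. It also respects the
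relations $dc=0$ for $c\in\CC$, because $D(\CC)\subset\CC$. So it is well
defined, and it extends by the Leibniz rule to the sheaves
$\omega_Y^{\otimes m}$ and to their rational sections.

Near $F$, a section of $\omega_Y^{\otimes m}(mF)$ has the form $t^m\eta$ with
$\eta$ regular, and $D(t^m\eta)=t^mD(\eta)$. Hence $D$ preserves
$\omega_Y^{\otimes m}(mF)$ and induces a degree-preserving derivation of $R$
extending $\delta$. We conclude by Lemma \ref{lem:descent}.
\end{proof}

\section{Lefschetz functions and the proof of Theorem \ref{thm:intro}}

It remains to pass from pencils to Lefschetz functions.

\begin{defn}\label{defn:function}
A \emph{Lefschetz function} on a smooth projective variety $X$ is the composite
of a Lefschetz pencil $X\dashrightarrow\PP^1$ with a non-constant morphism
$g:\PP^1\to\PP^1$. Its \emph{critical values} are those of
$g\circ f:Y\to\PP^1$. By the chain rule, they form the set
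$g(\Crit(f))\cup\Crit(g)$.
\end{defn}

We use two classical facts about the projective line.
\begin{itemize}
\item[(a)] For every finite set $S\subset\PP^1(\Qbar)$ there is a non-constant
morphism $g:\PP^1\to\PP^1$ with $g(S)\cup\Crit(g)\subset\{0,1,\infty\}$.
\item[(b)] If $g:\PP^1\to\PP^1$ is non-constant and
$\Crit(g)\subset\PP^1(\Qbar)$, then $g=g_0\circ\mu$, where $\mu$ is an
automorphism of $\PP^1$ and $g_0$ is a rational function with coefficients in
$\Qbar$.
\end{itemize}
Statement (a) is Belyi's algorithm \cite{Belyi}; see also
\cite[Lemmas 3.5 and 3.6]{Kock}. Statement (b) is the genus zero case of the fact
that a finite cover of $\PP^1$ with algebraic branch points is defined over
$\Qbar$ \cite[Theorem 2.2 and Corollary 3.2]{Kock}.

The canonical bundle of a smooth complete intersection $X$ is $\OO_X(k)$ for some
integer $k$, and $X$ is of general type exactly when $k>0$. In that case
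$\omega_X$ is ample. Theorem \ref{thm:intro} is therefore a special case of the
next result.

\begin{thm}\label{thm:main}
For a smooth projective variety $X$ over $\CC$ with nef canonical bundle, the
conditions below are equivalent:
\begin{enumerate}
\item $X$ can be defined over $\Qbar$;
\item some Lefschetz pencil on $X$ has all its critical values in
$\PP^1(\Qbar)$;
\item some Lefschetz function on $X$ has at most three critical values;
\item some Lefschetz function on $X$ has all its critical values in
$\PP^1(\Qbar)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$, choose a Lefschetz pencil on a model of $X$ over
$\Qbar$. Its critical values form a finite set defined over $\Qbar$.

For $(2)\Rightarrow(3)$, apply (a) to $S=\Crit(f)$.

For $(3)\Rightarrow(4)$, compose with an automorphism of $\PP^1$ which moves the
critical values into $\{0,1,\infty\}$.

For $(4)\Rightarrow(2)$, suppose that
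$g(\Crit(f))\cup\Crit(g)\subset\PP^1(\Qbar)$, and write $g=g_0\circ\mu$ as in
(b). Reparametrise the pencil by $\mu$. Its set of critical values becomes
\[
\mu(\Crit(f))\subset g_0^{-1}\bigl(\PP^1(\Qbar)\bigr)=\PP^1(\Qbar).
\]

Finally, $(2)\Rightarrow(1)$ is Corollary \ref{cor:pencil}, because the tensor
product of a nef line bundle and an ample one is ample.
\end{proof}

\begin{rem}
Let $X$ be a smooth complete intersection of general type. Conditions (2)--(4)
allow pencils in any very ample linear system. If they hold, the pencil can also
be chosen in $|\OO_X(1)|$. Indeed, let $X_0$ be a model of $X$ over $\Qbar$.
Multiplication by $k$ on the Picard scheme of $X_0$ is \'etale, so the $k$-th
root $\OO_X(1)$ of $\omega_X$ descends to $X_0$.

The list in \cite[Theorem 4.2]{Jav} has a fifth condition, stated in terms of a
Lefschetz fibration $Y\to\PP^1$ and a birational morphism $Y\to X$. For the
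fibration of a pencil on $X$, this is (2). Nothing changes if the pencil lies on
another smooth complete intersection $X'$. In that case $X$ and $X'$ are
birational and have ample canonical bundles, so they are isomorphic.
\end{rem}

\begin{rem}\label{rem:sharp}
In every dimension $n\geq3$, Theorem \ref{thm:main} fails for some non-minimal
varieties of general type. Take a smooth hypersurface $V\subset\PP^{n+1}$ of
general type and a Lefschetz pencil in $|\OO_V(2)|$, both defined over $\Qbar$.
The base locus $B$ has positive dimension, so it contains a point $x$ which is
not defined over $\Qbar$. Let $\sigma:X\to V$ be the blow-up of $x$, with
exceptional divisor $E$. All members of the pencil are smooth at $x$. Their
strict transforms form a pencil in the very ample system
$|\sigma^*\OO_V(2)\otimes\OO_X(-E)|$, whose base scheme is the blow-up of $B$ at
$x$. This is a Lefschetz pencil with the same critical values as before, so $X$
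satisfies (2).

Suppose that $X$ had a model over $\Qbar$. Since $\sigma$ is the morphism to the
canonical model, the pair $(V,x)$ would be isomorphic to a pair $(V',x')$ defined
over $\Qbar$. The scheme of isomorphisms between the canonically polarised
varieties $V'$ and $V$ is finite over $\Qbar$. Hence the isomorphism, and with it
the point $x$, would be defined over $\Qbar$, a contradiction.
\end{rem}

\end{document}
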